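\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\D{\mathbb D}
\def\CR{\mathcal{CR}}\def\Sh{\mathcal S}\def\A{\mathcal A}\def\Lev{\mathcal L}
\def\a{\alpha}\def\e{\varepsilon}\def\p{\partial}\def\db{\bar\partial}\def\Til{\widetilde}

\title[Gevrey cohomology of semiholomorphic foliations]{The sharp Gevrey vanishing theorem for semiholomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a real analytic foliation by complex leaves, of any codimension, with an exhaustion function which is strongly plurisubharmonic on the leaves. We attach to the linear holonomy of $X$ an index $\iota(X)\in[0,\infty]$. We prove that the CR cohomology of $X$ in the Gevrey--Beurling class of order $s>1$ vanishes in all positive degrees if and only if $\iota(X)\ge1/s$. The theorem holds for more general ultradifferentiable classes and contains the vanishing theorem of Mongodi and Tomassini. We also show that $\iota(X)\ge1$ if and only if the sublevels have uniform Stein bases in the complexification. Uniformity cannot be dropped: there are foliations of arbitrarily small index whose sublevels are Stein compacts.
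\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A real manifold $X$ of dimension $2n+d$ which is foliated by $n$-dimensional complex manifolds is called a \emph{semiholomorphic foliation of type $(n,d)$}. It is \emph{tangentially $1$-complete} if some smooth exhaustion function $\phi$ is strongly plurisubharmonic on every leaf. Continuing \cite{GT}, Mongodi and Tomassini \cite{MT} studied the real analytic case under a second hypothesis, a positivity condition on the transversal bundle $N_{\rm tr}$. They proved that the sets $K_c=\{\phi\le c\}$ have Stein bases in the complexification of $X$. For $d=1$ they deduced that $H^q(X,\CR)=0$ for $q\ge1$, where $\CR$ is the sheaf of smooth CR functions (see also \cite{MT2}). Earlier, Forstneri\v c and Laurent-Thi\'ebaut \cite{FL} had found Stein bases in Levi flat hypersurfaces whose foliation is defined by a closed form, and had shown by an example from \cite{BF} that holonomy can be an obstruction. More recently Ji and Yao \cite[Corollary 4.6]{JY} obtained vanishing with $L^2_{\rm loc}$ coefficients, with no transversal hypothesis. With real analytic coefficients, on the other hand, vanishing already fails for $\C\times\R$ \cite{AN}.

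Here we determine how much regularity the vanishing theorem allows. Let $X$ be real analytic and tangentially $1$-complete, of any type $(n,d)$. Its \emph{index} $\iota(X)$ is the supremum of those $\a$ for which, over every compact set, the conormal bundle carries a positive function that is homogeneous of degree $\a$ and strongly plurisuperharmonic along the leaves. Let $\CR_w$ be the sheaf of CR functions of Beurling class $w$, where $w$ is a weight of order $\a\in[0,1)$. The Gevrey class of order $s$ corresponds to $w(r)=r^{1/s}$ and $\a=1/s$. We prove that
\begin{itemize}
\item[1)] $H^q(X,\CR_w)=0$ for $q\ge2$;
\item[2)] $H^1(X,\CR_w)=0$ if and only if $\a\le\iota(X)$
\end{itemize}
(see Theorem \ref{main}, which also treats bundles and approximation). The hypothesis of the vanishing theorem of \cite{MT} implies $\iota(X)\ge1$, so it yields vanishing in every one of these classes. That theorem itself is recovered from the case $\a=0$ (see Corollary \ref{smooth}). Every positive number occurs as an index (see Example \ref{worm}).

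The last two sections concern the endpoint $\a=1$. We prove that $\iota(X)\ge1$ if and only if the sets $K_c$ have Stein bases of uniform thickness (see Theorem \ref{stein}). In view of 2), one would expect $\iota(X)\ge1$ to be necessary also for the vanishing of the real analytic cohomology of the sets $K_c$. This is false: in large codimension they can all be Stein compacts while $\iota(X)$ is arbitrarily small (see Theorem \ref{counter}). We do not determine the least codimension in which the expectation fails.

The vanishing is obtained by the bump method of Grauert and Andreotti \cite{Gr,AG}, applied both to the domain and to a weight on the conormal bundle. The converse uses Poletsky's discs \cite{Po,Ro} and a duality argument in the manner of Sullivan \cite{Su}. For $d=1$ the index is a relative of the Diederich--Forn\ae ss and Steinness indices of CR manifolds studied by Adachi and Yum \cite{AY}.

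\section{Preliminaries}
\subsection{The conormal bundle}
Throughout, $X$ is real analytic and tangentially $1$-complete, $n,d\ge1$, and $X_c=\{\phi<c\}$. Distinguished coordinates $(z,t)\in\C^n\times\R^d$ change by real analytic maps $(f(z,t),g(t))$, with $f$ holomorphic in $z$. Replacing $t$ by $\tau=t+i\theta$ gives the complexification $\Til X$, a holomorphically foliated complex manifold in which $X$ is a closed union of leaves. A \emph{box} is a product $B\times T$ of open balls, relatively compact in a distinguished chart. A \emph{CR bundle} is a complex vector bundle with real analytic CR transition matrices.

Let $N^*$ be the dual of $N_{\rm tr}$, with the zero section removed, and let $(z,t,\xi)$ be the coordinates of $\xi\cdot dt$. The equations $t={\rm const}$, $\xi={\rm const}$ define a foliation of $N^*$ by complex leaves, which cover those of $X$. We fix a smooth Euclidean norm $\|\cdot\|$ on the fibres.

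\subsection{Discs}
A \emph{disc} in $X$, or in $N^*$, is a holomorphic map of a neighbourhood of the closed unit disc $\overline\D$ into a leaf. By its image we mean that of $\overline\D$.

\begin{lemma}\label{thick}
Let $f$ be a disc in $X$. There is a holomorphic map $\Psi$, from a neighbourhood of $\overline\D\times\{f(0)\}$ in $\C\times\Til X$ to $\Til X$, such that $\Psi(0,x)=x$, $\Psi(\cdot,f(0))=f$, and each $\Psi(\cdot,x)$ lies in a leaf.
\end{lemma}
\begin{proof}
The graph of $f$ over a slightly larger open disc is a Stein submanifold, so it has a Stein neighbourhood in $\C\times\Til X$ \cite{Si}. By Cartan's Theorem B, $f'$ extends there to a holomorphic time-dependent vector field tangent to the leaves. Let $\Psi$ be its flow.
\end{proof}

In distinguished coordinates the transversal component of $\Psi$ is a map $g(\tau)$, the holonomy along $f$. The lift of $f$ to $N^*$ through $(f(0),\xi)$ is $f_\xi=(f,{}^t(g')^{-1}\xi)$.

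\subsection{Ultradifferentiable CR functions}
A \emph{weight of order} $\a\in[0,1)$ is a continuous, increasing, concave function $w$ on $[0,\infty)$ with $w(0)=0$ such that, as $r\to\infty$,
\[
w(r)/\log r\to\infty,\qquad w(\lambda r)/w(r)\to\lambda^\a\quad(\lambda>0).
\]
Such a function is subadditive, the second limit is locally uniform in $\lambda$, and $w(r)=o(r^\gamma)$ for $\gamma>\a$. We fix $\gamma\in(\a,1)$. A \emph{cut-off} is a compactly supported function on $\R^d$ of Gevrey order $1/\gamma$.

Let $a$ be a positive continuous function on the unit sphere of $\R^d$, which we identify with its homogeneous extension of degree $\a$. For compactly supported $v$ put
\[
a_w(\xi)=a(\xi/|\xi|)\,w(|\xi|),\qquad [v]_a=\sup_\xi|\hat v(\xi)|e^{a_w(\xi)}.
\]
A smooth CR function $u$ belongs to $\CR_w$ if, in distinguished coordinates, $[\chi u(z,\cdot)]_L$ is locally bounded in $z$ for all constants $L$ and all cut-offs $\chi$ of small support. These are the classes of Beurling \cite{Bj}. For $w(r)=r^{1/s}$ the condition says that on compact sets $|\p_t^\mu u|\le C_\e\e^{|\mu|}\mu!^s$ for every $\e>0$.

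Let $b<a$ and let $\kappa>0$ be small. By concavity, $b_w(\xi)\le a_w(\eta)$ if $|\xi-\eta|\le\kappa|\xi|$, and $w(|\xi|)\le\kappa^{-1}w(|\xi-\eta|)$ otherwise. Hence $b_w(\xi)\le a_w(\eta)+Lw(|\xi-\eta|)$ for some $L$. Since $e^{-w(|\xi|)}$ is integrable, convolution gives
\begin{equation}\label{mult}
[hv]_b\le C[h]_{L+1}[v]_a,\qquad
\Big[\chi\sum_{k\in\Z^d}c_ke^{ik\cdot t}\Big]_b\le C_\chi\sup_k|c_k|e^{a_w(k)}.
\end{equation}
Here $v$ and $c_k$ may have values in a Banach space.

In particular $\CR_w$ is a sheaf of algebras. Its germs with nonzero value are invertible. Indeed, such a germ extends to a nowhere vanishing function periodic in $t$, and Gelfand's theorem applies in each Banach algebra $\{\sum|c_k|e^{Lw(|k|)}<\infty\}$, whose spectrum is the torus because $w(r)=o(r)$.

\begin{lemma}\label{pull}
Let $\Psi=(f(z,t),g(t))$ be a real analytic CR germ $(\C^m\times\R^d,0)\to(\C^n\times\R^d,0)$ with $g'(0)$ invertible. Put $A={}^tg'(0)^{-1}$ and assume $b<a\circ A$. Given $r>0$ and a cut-off $\chi$ equal to $1$ near $0$, there are $r',C>0$ and another such cut-off $\chi'$ for which all smooth CR functions $u$ satisfy
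\[
\sup_{|z_j|\le r'}[\chi'\cdot(u\circ\Psi)(z,\cdot)]_b\le C\sup_{|z_j|\le r}[\chi u(z,\cdot)]_a .
\]
\end{lemma}
\begin{proof}
Let the last supremum be $1$. Then $\chi u=\sum u_\mu(t)z^\mu$ with $[u_\mu]_a\le r^{-|\mu|}$. We have $|f_j(z,\tau)|\le r/2$ for small $z$ and for $\tau$ in a complex neighbourhood $W$ of $0$. So it suffices to prove that $[\chi'h\cdot v\circ g]_b\le C[v]_a$ for $h$ holomorphic on $W$ with $|h|\le1$. The Fourier transform in question is
\[
(2\pi)^{-d}\int\hat v(\eta)I(\xi,\eta)\,d\eta,\qquad I=\int\chi'h\,e^{i(g(t)\cdot\eta-t\cdot\xi)}dt .
\]
If $\kappa$ is small, then $a_w(\eta)\ge b_w(\xi)+\kappa w(|\xi|)-C$ in the region $|\eta-A\xi|\le\kappa|\xi|$. This region has volume $O(|\xi|^d)$, so its contribution has the required bound. Outside it, the gradient of the phase has length at least $c(|\xi|+|\eta|)$, provided ${\rm supp}\,\chi'$ is small. The phase is analytic, so $k$ integrations by parts give $|I|\le C^{k+1}k!^{1/\gamma}(|\xi|+|\eta|)^{-k}$. Thus $|I|\le C\exp(-c'(|\xi|+|\eta|)^\gamma)$, which suffices since $w(r)=o(r^\gamma)$.
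\end{proof}

\begin{ex}\label{slow}
Let $R_1\ge1$, $R_{j+1}\ge2R_j$ and $\nu(r)=\#\{j:R_j\le r\}$. Then $w(r)=\sum_j\log(1+r/R_j)$ is a weight of order $0$, because $rw'(r)\le\nu(r)+2=o(w(r))$. It satisfies $w(r)\le\nu(r)\log(1+r)+2$, and $\nu$ can tend to infinity as slowly as we wish.
\end{ex}

\section{Completeness}
\subsection{The transversal index}
For $\a\ge0$, an \emph{$\a$-gauge} over an open subset of $X$ is a smooth positive function $p$ on the corresponding part of $N^*$ such that $p(x,r\xi)=r^\a p(x,\xi)$ for $r>0$. It is \emph{admissible} if $-p$ is strongly plurisubharmonic along the leaves. Consider the property
\begin{itemize}
\item[$(P_\a)$] there is an admissible $\a$-gauge over every $X_c$.
\end{itemize}
The functions $c-\phi$ show that $(P_0)$ always holds. We define
\[
\iota(X)=\sup\{\a\ge0:(P_\a)\text{ holds}\}.
\]

\begin{rem}
Let $d=1$. Transversal $1$-completeness in \cite[\S3.1]{MT} asks for a metric $\{\lambda_j\}$ on $N_{\rm tr}$ with $\lambda_j^{-1/2}$ strongly plurisuperharmonic along the leaves. The strong version asks the same of $\lambda_j^{-1}$. In either case $\lambda_j^{-1/2}|\xi|$ is an admissible $1$-gauge, so $\iota(X)\ge1$.
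\end{rem}

\begin{ex}\label{worm}
Let $X$ be the quotient of $\{0<{\rm Im}\,z<\ell\}\times\R$ by $(z,t)\mapsto(z+1,et)$, a form of the worm of \cite{BF,FL}. It is closed in a line bundle over an annulus, hence tangentially $1$-complete. Average a gauge over the circle action $(z,t)\mapsto(z+s,e^st)$. Over the leaf $t=0$, for $\xi>0$, it becomes $|\xi|^\a e^{\a{\rm Re}\,z}h({\rm Im}\,z)$. Conversely, this formula defines a gauge for every $h>0$, and that gauge is admissible if and only if $h''+\a^2h<0$. By Sturm's comparison theorem such functions $h$ exist on all compact subintervals of $(0,\ell)$ exactly when $\a\ell\le\pi$. Thus $\iota(X)=\pi/\ell$.
\end{ex}

\subsection{The sheaf of a gauge}
Fix a weight $w$ of order $\a$. Let $p$ be an $\a$-gauge, or $p\equiv\infty$. Let $\Sh_p(U)$ be the space of smooth CR functions on $U$ for which all the seminorms
\begin{equation}\label{semi}
\sup_{z\in Z}[\chi u(z,\cdot)]_a
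\end{equation}
are finite. Here $\chi$ is a cut-off, $Z\times{\rm supp}\,\chi$ is a compact subset of $U$ in a distinguished chart, and $a<p(x,\cdot)$ for all $x$ in that subset. By \eqref{mult}, Lemma \ref{pull} and partitions of unity, countably many seminorms with small supports, taken in any one atlas, dominate the others. So $\Sh_p$ is a sheaf of Fr\'echet spaces and a module over the real analytic CR functions. In particular $\Sh_p(E)$ is defined for every CR bundle $E$. Note that $\Sh_\infty=\CR_w$.

\begin{lemma}\label{compact}
If $U\Subset U'$ and $p<p'$ over $\overline U$, the restriction $\Sh_{p'}(U')\to\Sh_p(U)$ is a compact operator.
\end{lemma}
\begin{proof}
Cover $\overline U$ by the interiors of finitely many sets $Z_j\times\{\chi_j=1\}$ such that $p<b_j<a_j<p'$ over $Z_j\times{\rm supp}\,\chi_j\subset U'$. Let a sequence $u_k$ be bounded for the seminorms $(Z_j,\chi_j,a_j)$. By Ascoli's theorem we may assume that each $\chi_ju_k$ converges uniformly for $z$ in compact subsets of the interior of $Z_j$. So do the Fourier transforms. Since $b_j<a_j$, the convergence holds for $[\,\cdot\,]_{b_j}$, and hence in $\Sh_p(U)$.
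\end{proof}

\begin{lemma}\label{local}
Let $D$ be a box. Near $\overline D$, let $\psi$ be smooth and plurisubharmonic in $z$, and let $p$ be admissible or $\infty$. Put $\Omega=D\cap\{\psi<0\}$. Then $H^q(\Omega,\Sh_p)=0$ for $q\ge1$, and $\Sh_\infty(\C^n\times\R^d)$ is dense in $\Sh_p(\Omega)$.
\end{lemma}
\begin{proof}
Replace \eqref{semi} by $\sup_\xi e^{a_w(\xi)}\|\widehat{\chi f}(\cdot,\xi)\|_{L^2(Z)}$, in the given chart. Let $\A^q_p$ be the sheaf of $L^2_{\rm loc}$ forms $f$ of type $(0,q)$ in $z$ such that these seminorms are finite for $f$ and $\db f$. The sheaves $\A_p^q$ are fine, and the kernel of $\db$ in $\A^0_p$ is $\Sh_p$, with its topology. The slices $\Omega_t$ are pseudoconvex and Runge in $\C^n$ \cite[\S4.3]{Ho}.

Given a compact set $Q\subset\Omega$, we can choose finitely many pseudoconvex open sets $G_j$ and small open cubes $T_j$ covering the projection of $Q$, with
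\[
Q\cap(\C^n\times\overline T_j)\subset G_j\times\overline T_j\Subset\Omega .
\]
The cubes may be refined at will without changing the sets $G_j$. Take $t_j\in T_j$ and cut-offs $\chi_j$ supported in $T_j$ with $\sum\chi_j=1$ near $Q$.

a) \emph{For any gauge $p$, or $p=\infty$, each closed $f\in\A^q_p(\Omega)$, $q\ge0$, is a limit of closed elements of $\A^q_\infty(\C^n\times\R^d)$.} Fix finitely many seminorms, supported in the interior of a compact set $Q\subset\Omega$. In each of them $a$ can be slightly increased. By \eqref{mult}, the convolution $f*\varrho$ in $t$ is therefore close to $f$ when $\varrho\ge0$ is a cut-off of integral $1$ with support near $0$. Fix such a $\varrho$. Approximate $f(\cdot,t_j)$ in $L^2(G_j)$ by a closed form $F_j$ on $\C^n$. For $q=0$ this is the Runge property, and for $q\ge1$ we cut off a primitive on $\Omega_{t_j}$. If the cubes are small, $F=\sum\chi_jF_j$ is as close to $f$ in $L^2(Q)$ as we wish. Then $F*\varrho$ is close to $f*\varrho$ in the given seminorms.

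b) \emph{Let $p$ be a gauge which is plurisuperharmonic in $z$, let $f\in\A^q_p(\Omega)$ be closed, $q\ge1$, and let $0<\sigma<1$. Then $f=\db v$ near $Q$, with $v$ a section of $\A^{q-1}_{\sigma p}$.} Fix $\sigma<\sigma'<1$. Expand $\chi_jf=\sum_kf_{jk}(z)e^{ik\cdot t}$ on $G_j\times T_j$ and put
\[
\varphi_{jk}(z)=\sigma'p(z,t_j,k/|k|)\,w(|k|),\qquad\varphi_{j0}=0 .
\]
If the cubes are small, the norms $\|e^{\varphi_{jk}}f_{jk}\|_{L^2(G_j)}$ are bounded, as we see by covering $\overline G_j$ with small compact sets $Z$. The functions $-\varphi_{jk}$ are plurisubharmonic. H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} thus gives solutions of $\db v_{jk}=f_{jk}$ with $\|e^{\varphi_{jk}}v_{jk}\|_{L^2(G_j)}$ bounded. Take cut-offs $\chi_j'$ supported in $T_j$ and equal to $1$ on ${\rm supp}\,\chi_j$. By \eqref{mult}, $v=\sum_j\chi'_j\sum_kv_{jk}e^{ik\cdot t}$ is as required.

Now exhaust $\Omega$ by sets $\Omega_\nu\Subset\Omega$ of the same form. Put $p_\nu=(1-2^{-\nu})p$, or $p_\nu=\nu|\xi|^\a$ if $p=\infty$. By b), a closed $f\in\A^q_p(\Omega)$, $q\geq1$, has primitives $v_\nu\in\A^{q-1}_{p_\nu}(\Omega_\nu)$. Applying a) to $v_{\nu+1}-v_\nu$, we correct them successively so that they converge in every $\A^{q-1}_{p_\mu}(\Omega_\mu)$. The limit is a primitive in $\A^{q-1}_p(\Omega)$. This applies to small boxes as well, so $\A_p^\bullet$ is a fine resolution of $\Sh_p$, and the lemma follows.
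\end{proof}

\section{Cohomology}
This section is devoted to the main result.

\begin{theorem}\label{main}
Let $X$ be a real analytic, tangentially $1$-complete semiholomorphic foliation of type $(n,d)$, $E$ a CR bundle, and $w$ a weight of order $\a\in[0,1)$.
\begin{itemize}
\item[i)] $H^q(X,\CR_w(E))=0$ for $q\ge2$.
\item[ii)] If $\a\le\iota(X)$, then $H^1(X,\CR_w(E))=0$, and the global sections of $\CR_w(E)$ are dense in the sections over each $X_c$.
\item[iii)] If $\a>\iota(X)$, then $H^1(X,\CR_w)\ne0$.
\end{itemize}
\end{theorem}

We record the following consequence to show that \cite[Theorem 4.1]{MT} is included.

\begin{corol}\label{smooth}
For $X$ as above, $H^q(X,\CR)=0$ for $q\ge1$.
\end{corol}
\begin{proof}
Represent a class by a cocycle on a countable covering. Whether this cocycle belongs to $\CR_w$, for $w$ of order $0$, is decided by countably many Fourier transforms. Each of them decays faster than every power of $|\xi|$. So the cocycle belongs to $\CR_w$ for one of the weights of Example \ref{slow}, and Theorem \ref{main} applies.
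\end{proof}

\subsection{Bumps}
A \emph{pair} $(\psi,p)$ on an open set $G\subset X$ consists of a smooth function $\psi$, strongly plurisubharmonic along the leaves and with $\{\psi\le0\}$ compact, and of $p$, an admissible $\a$-gauge or $\infty$. We shrink $G$ around $\{\psi\le0\}$ when convenient. Put $\Omega=\{\psi<0\}$ and $H^q(\psi,p)=H^q(\Omega,\Sh_p(E))$. We say that $(\psi',p')$ \emph{dominates} $(\psi,p)$ if $\psi'\le\psi$ and $p'\ge p$, with $p,p'$ both finite or both infinite. It is a \emph{bump} of $(\psi,p)$ if moreover the two pairs agree outside a compact subset of a box $D\Subset G$ on which $E$ is trivial.

Every domination is a finite chain of bumps. To see this, take smooth functions $\chi_1,\dots,\chi_J\ge0$ supported in such boxes, with $\sum\chi_j\le1$ and equality near $\{\psi'\le0\}$. Consider
\[
(1-\chi)(\psi',p')+\chi(\psi,p),\qquad\chi=(k+\chi_1+\dots+\chi_j)/m,
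\]
for $0\le k<m$ and $0\le j\le J$. These are pairs when $m$ is large, because the derivatives of $\chi$ are $O(1/m)$. The indices $(k,J)$ and $(k+1,0)$ give the same domain and the same sheaf on it.

Consider a bump, and omit $E$ from the notation. The sheaves $\Sh_{p'}$ on $\Omega'$ and $\Sh_p$ on $\Omega$ agree near $\Omega'\setminus D=\Omega\setminus D$, so they have the same cohomology with supports in this set. Comparing the two long exact sequences gives the Mayer--Vietoris sequence
\begin{multline}\label{MV}
\cdots\to H^q(\psi',p')\to H^q(\psi,p)\oplus H^q(\Omega'\cap D,\Sh_{p'})\\
\to H^q(\Omega\cap D,\Sh_p)\to H^{q+1}(\psi',p')\to\cdots
\end{multline}
By Lemma \ref{local}, the terms involving $D$ vanish for $q\ge1$, and the difference map
\[
\delta:\Sh_p(\Omega)\oplus\Sh_{p'}(\Omega'\cap D)\to\Sh_p(\Omega\cap D)
\]
has dense image.

\begin{lemma}\label{bump}
Let $(\psi',p')$ dominate $(\psi,p)$. Then $H^q(\psi',p')\to H^q(\psi,p)$ is bijective for $q\ge2$ and onto for $q=1$. If $H^1(\psi',p')=0$, it has dense image for $q=0$.
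\end{lemma}
\begin{proof}
The first assertion follows from \eqref{MV}. It reduces the second to the case of a bump, where $\delta$ is then onto and therefore open. Given $u\in\Sh_p(\Omega)$, take $h_k\in\Sh_\infty(\C^n\times\R^d)$ tending to $u$ on $\Omega\cap D$. Write $u-h_k=u_k-v_k$ with $u_k\to0$ in $\Sh_p(\Omega)$ and $v_k\to0$ in $\Sh_{p'}(\Omega'\cap D)$. Then $u-u_k$ and $h_k-v_k$ define an element of $\Sh_{p'}(\Omega')$, and these elements tend to $u$ on $\Omega$.
\end{proof}

\begin{lemma}\label{finite}
If $p$ is finite, then $H^1(\psi,p)=0$.
\end{lemma}
\begin{proof}
For small $\e>0$ the pair $(\psi',p')=(\psi-\e,2p)$ dominates $(\psi,p)$. Take finitely many boxes $D_j\Subset D'_j\Subset G$ trivializing $E$, with the $D_j$ covering $\overline{\Omega'}$. By Lemma \ref{local}, the coverings $\mathcal U=\{\Omega\cap D_j\}$ and $\mathcal U'=\{\Omega'\cap D'_j\}$ compute $H^1$. By Lemma \ref{bump}, the sum of restriction and coboundary
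\[
Z^1(\mathcal U',\Sh_{2p})\oplus C^0(\mathcal U,\Sh_p)\to Z^1(\mathcal U,\Sh_p)
\]
is onto. The restriction is compact by Lemma \ref{compact}. By L.~Schwartz's theorem, a compact perturbation of a surjection of Fr\'echet spaces has image of finite codimension. So $H^1(\psi,p)$ has finite dimension for every pair with $p$ finite.

For a bump of such pairs, \eqref{MV} now shows that the image of $\delta$ has finite codimension. It is therefore closed, and being dense it is everything. Hence $H^1(\psi',p')\simeq H^1(\psi,p)$ for every bump, and so for every domination. Finally, $(\psi,p)$ dominates $(\psi+C,p)$, whose domain is empty for large $C$.
\end{proof}

\begin{propos}\label{van}
We have $H^q(X,\CR_w(E))=0$ for $q\ge2$, and also for $q=1$ if $(P_\a)$ holds. Whenever $H^1(X,\CR_w(E))=0$, the global sections are dense in those over $X_c$, and they realize every $1$-jet along the leaf at every point.
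\end{propos}
\begin{proof}
By Lemma \ref{bump} with $p=\infty$, $H^q(X_c)=0$ for $q\ge2$, and the maps $H^1(X_{c'})\to H^1(X_c)$, $c<c'$, are onto. The exact sequence
\[
0\to{\varprojlim}^1H^{q-1}(X_j)\to H^q(X)\to\varprojlim H^q(X_j)\to0
\]
then shows that $H^q(X)=0$ for $q\ge2$ and that $H^1(X)\to H^1(X_c)$ is onto.

Assume $(P_\a)$. Choose admissible gauges $p_j$ near $K_j$, scaled so that $p_{j+1}\ge2p_j$ near $K_j$. By Lemma \ref{finite}, a $1$-cocycle of $\CR_w(E)$ is, on $X_j$, the coboundary of a cochain $b_j$ of $\Sh_{p_j}$. The differences $b_{j+1}-b_j$ lie in $\Sh_{p_j}(X_j)$, in which $\Sh_{p_{j+1}}(X_{j+1})$ is dense by Lemma \ref{bump}. So the $b_j$ can be corrected successively to converge over each $X_k$ in the topology of $\Sh_{p_k}$. The limit is a cochain of $\CR_w(E)$ with the given coboundary.

Now assume only $H^1(X)=0$. Then every $H^1(X_c)$ vanishes, and density follows from Lemma \ref{bump} by exhaustion. Let $x=(z_0,t_0)$ lie in a small box $D=B\times T$. For $c$ slightly larger than $\phi(x)$, the pair $(\phi-c,\infty)$ is a bump in $D$ of a pair $(\psi,\infty)$ with $\psi(x)>0$. The set $\{z\in\overline B:\psi(z,t_0)\le0\}$ is polynomially convex and omits $z_0$. So there is a polynomial $P=1+O(|z-z_0|^2)$ with $|P|<1/2$ on this set. Let $\ell(z)$ be affine with the prescribed jet, and let $\chi$ be a cut-off of small support equal to $1$ near $t_0$. Then $h_k=\chi P^k\ell\to0$ on $\Omega\cap D$. The proof of Lemma \ref{bump}, with $u=0$, gives sections over $X_c$ whose jets at $x$ tend to that of $\ell$. We conclude by density, since the space of jets has finite dimension.
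\end{proof}

\subsection{The index and discs}
Apply Proposition \ref{van} to a weight of order $0$ and to the holomorphic tangent bundle of the leaves. Given a compact set, we get smooth CR vector fields $\Xi_1,\dots,\Xi_m$ spanning this bundle over it. Let $\Phi_v$ be the time one flow of $\sum v_j\Xi_j$. After rescaling the fields, $\Phi_v(x)$ is defined for $x$ near the compact set and $v$ near the closed unit ball of $\C^m$. It is holomorphic in $v$ and along the leaves, and $v\mapsto\Phi_v(x)$ is a submersion into the leaf of $x$. The flows lift to the leaves of $N^*$, where they commute with dilations. We call $\Phi$ a \emph{spray} over the compact set.

For a disc $f$ in $N^*$ put $M_\a(f)=\frac1{2\pi}\int_0^{2\pi}\|f(e^{is})\|^\a ds$. Consider the property
\begin{itemize}
\item[$(D_\a)$] for every compact $K\subset X$ there is $C$ such that $M_\a(f)\le C\|f(0)\|^\a$ for all discs $f$ in $N^*$ lying over $K$.
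\end{itemize}

\begin{propos}\label{index}
For every $\a>0$, the conditions $(P_\a)$, $(D_\a)$ and $\a\le\iota(X)$ are equivalent.
\end{propos}
\begin{proof}
$(P_\a)$ implies $\a\le\iota(X)$ by definition, and $(D_\a)$ by the mean value inequality. By H\"older's inequality, either of the latter two conditions therefore implies $(D_\beta)$ for all $0<\beta<\a$. We assume this and construct an admissible $\a$-gauge near a given compact set $K$. Fix an open set $U$ with $K\subset U\Subset X$, and a spray over $\overline U$ with values in an open set $U'\Subset X$.

For $y\in N^*$ over $U'$, let $P(y)$ be the supremum of $M_\beta(f)$ over the discs lying over $U'$ with $f(0)=y$. It is homogeneous of degree $\beta$, and $\|y\|^\beta\le P(y)\le C_\beta\|y\|^\beta$. It is lower semicontinuous by Lemma \ref{thick}. The Poletsky--Rosay theorem \cite{Po,Ro} says that, on any complex manifold, the infimum of the boundary means of a continuous function over the discs with given centre is plurisubharmonic or $-\infty$. So $P$ is plurisuperharmonic along the leaves. The same is true, over $U$, of
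\[
P_1(y)=\int P(\Phi_vy)\varrho(v)\,dv ,
\]
where $\varrho\ge0$ is smooth, supported in $\{|v|<1\}$ and equal to $1$ for $|v|\le1/2$.

By the submersion property, a derivative of $P(\Phi_vy)$ along the leaf of $y$ can be written as a derivative in $v$. Integrating by parts, we see that $P_1$ is smooth along the leaves. Each leafwise derivative is bounded by $C\int_{|v|<1}P(\Phi_vy)\,dv$, with $C$ independent of $\beta$. The means of a superharmonic function over concentric balls decrease with the radius, so this integral is at most $4^mP_1(y)$. Thus, for a fixed hermitian metric on the leaves,
\[
|\p P_1|\le MP_1,\qquad\text{with $M$ independent of $\beta$.}
\]

Put $g=(C-e^{A\phi})\|y\|^{\a-\beta}$, with $C>\sup_Ue^{A\phi}$, and $R=gP_1$. Let $Y$ be the compact space of couples $(y,e)$, where $y$ is a unit covector over $K$ and $e$ is a unit tangent vector to the leaf. The leafwise Levi form $\Lev$ satisfies on $Y$
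\[
\Lev R\le P_1\big(\Lev g+2M|\p g(e)|\big).
\]
For $\beta=\a$ the bracket would be
\[
-Ae^{A\phi}\big(\Lev\phi+A|\p\phi(e)|^2-2M|\p\phi(e)|\big),
\]
which is negative for large $A$. Fix $A$ and $C$, and then take $\beta$ so close to $\a$ that the bracket remains negative. Now $R$ is homogeneous of degree $\a$, and $R>0>\Lev R$ on $Y$. Transversally, however, $R$ is only a Borel function.

Suppose that no smooth homogeneous function $p$ of degree $\a$ satisfies $p>0>\Lev p$ on $Y$. The Hahn--Banach theorem gives positive measures $\mu_1,\mu_2$ on $Y$, not both zero, such that
\begin{equation}\label{HB}
\int p\,d\mu_1=\int\Lev p\,d\mu_2
\end{equation}
for all smooth $p$ which are homogeneous of degree $\a$. Take $p=h_1(z)h_2(t,\xi)$ supported over a box, with $h_1$ fixed. Then \eqref{HB} says that a certain measure in $(t,\xi/|\xi|)$ vanishes, so it persists for locally bounded Borel functions $h_2$. By a partition of unity and Fourier expansion in the real coordinates of $z$, $R$ is a sum of such products near $K$. The sum converges uniformly on $Y$ together with its leafwise derivatives. So \eqref{HB} holds for $R$, which is absurd.
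\end{proof}

\subsection{Proof of Theorem \ref{main}}
Parts i) and ii) follow from Propositions \ref{van} and \ref{index}. For iii), assume that $\a>0$ and $H^1(X,\CR_w)=0$. We shall prove $(D_\a)$.

Let $x_0=(z_0,t_0)\in X$. By Proposition \ref{van} there is $F\in\CR_w(X)^n$ with $F(x_0)=0$ and $\p F/\p z$ invertible at $x_0$. In a suitable box $D=B\times T$ around $x_0$, each $F(\cdot,t)$ is biholomorphic onto its image, and the zero set of $F$ is a graph $\Gamma$ over $T$. Let $T_0\subset T$ be a closed ball around $t_0$ and let $\Gamma_0$ be the part of $\Gamma$ over it. Let $\mathcal D$ be the Fr\'echet space of functions $h(t)$ supported in $T_0$ with all $[h]_L$ finite.

\emph{Step 1: every $h\in\mathcal D$ agrees on $\Gamma$ with some $u\in\CR_w(X)$.} Let $\mathcal K$ be the Koszul complex of $F$ over $\CR_w$, placed in degrees $-n,\dots,0$. It is exact where $F\ne0$. Its terms are acyclic on $X$, so its hypercohomology $\mathbb H^0(X,\mathcal K)$ equals $\CR_w(X)/(F_1,\dots,F_n)$. The function $h$ defines a class in $\mathbb H^0(D,\mathcal K)$. This class vanishes on
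\[
D\setminus\Gamma_0=(D\setminus\Gamma)\cup\big(B\times(T\setminus T_0)\big)
\]
by Mayer--Vietoris, because $\mathcal K$ is exact on the first set and $h=0$ on the second. By Mayer--Vietoris for $X=D\cup(X\setminus\Gamma_0)$, the class extends to $X$. If $u$ represents the extension, the germs of $u-h$ on $D$ lie in the ideal of $F$, as required.

\emph{Step 2: a bounded family.} Let $D\subset U\Subset X$ and $p=\|\cdot\|^\a$. The couples $(u,h)$ with $u=h$ on $\Gamma$ form a Fr\'echet space, which maps onto $\mathcal D$. By Lemma \ref{compact}, some neighbourhood of $0$ in $\CR_w(X)$ is bounded in $\Sh_p(U)$. By the open mapping theorem there is thus $L$ such that every family in $\mathcal D$ with $[h]_L$ bounded has extensions bounded in $\Sh_p(U)$. Take a cut-off $\chi_0\in\mathcal D$ equal to $1$ on an open ball $T_1\ni t_0$, and put
\[
h_\xi(t)=e^{-Lw(|\xi|)}\chi_0(t)e^{it\cdot\xi},\qquad\xi\in\R^d .
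\]
By subadditivity $[h_\xi]_L\le[\chi_0]_L$. Let $u_\xi\in\CR_w(X)$ be extensions of the $h_\xi$ which are bounded in $\Sh_p(U)$.

\emph{Step 3: discs centred on $\Gamma$.} Let $f$ be a disc in $U$ with centre $x_1=(z^1,t^1)\in\Gamma$, $t^1\in T_1$. Put $m(\eta)=M_\a(f_\eta)$. We claim that $m\le L$ on the unit sphere.

Let $\Psi$ be given by Lemma \ref{thick} and let $0<\sigma<1$. Apply Lemma \ref{pull} at the points $(\zeta,x_1)$, $|\zeta|=1$, and use compactness and \eqref{mult}. We obtain a cut-off $\chi$ equal to $1$ near $t^1$ such that, for $|\zeta|=1$ and $z$ near $z^1$,
\[
\Big|\int\chi(t)u_\xi(\Psi(\zeta,z,t))e^{-it\cdot\eta}dt\Big|\le C\exp\big(-\sigma\|f_{\eta/|\eta|}(\zeta)\|^\a w(|\eta|)\big).
\]
Here and below the constants are independent of $\xi$, $\eta$, $\zeta$ and $z$. The logarithm of the left side is subharmonic in $\zeta$. At $\zeta=0$ we get
\begin{equation}\label{centre}
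[\chi u_\xi(z,\cdot)]_{\sigma m}\le C .
\end{equation}

Multiplying $F$ by a constant matrix, we may assume that $\p F/\p z$ is the identity at $x_1$. Take $r$ small, and then $t$ close to $t^1$. The image under $F(\cdot,t)$ of the torus $\{|z_j-z^1_j|=r\}$ is close to the standard torus of radius $r$. Cauchy's formula in the coordinates $F(\cdot,t)$ therefore reads
\[
h_\xi(t)=\frac1{(2\pi i)^n}\int_{|z_j-z^1_j|=r}u_\xi(z,t)\,\frac{\det(\p F/\p z)}{F_1\cdots F_n}\,dz .
\]
The kernel belongs to $\CR_w$ near the torus. By \eqref{centre} and \eqref{mult}, $[\chi_1h_\xi]_{\sigma^2m}\le C'$ for a nonzero cut-off $\chi_1\ge0$ supported close to $t^1$. Evaluating the Fourier transform at $\xi$ gives
\[
\exp\big((\sigma^2m(\xi/|\xi|)-L)\,w(|\xi|)\big)\int\chi_1\le C' .
\]
The claim follows by letting $|\xi|\to\infty$ and then $\sigma\to1$.

\emph{Step 4: all discs.} Let $K\ni x_0$ be compact, take a spray over $K$, and choose $U$ to contain its values. If $f$ is a disc over $K$ with centre close to $x_0$, then some $\Phi_v\circ f$ has its centre over a point of $\Gamma$ with $t\in T_1$. The spray changes norms by bounded factors. So Step 3 gives the inequality of $(D_\a)$ for discs over $K$ centred near $x_0$. By compactness $(D_\a)$ holds, and $\a\le\iota(X)$ by Proposition \ref{index}.\qed

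\section{Stein bases}
Fix a Riemannian metric on $\Til X$. We say that $K_c$ has a \emph{uniform Stein basis} if there are a constant $C$ and Stein open sets $W_\e$, defined for small $\e>0$ and shrinking to $K_c$, such that
\[
\{{\rm dist}(\cdot,K_c)<\e/C\}\subset W_\e\subset\{{\rm dist}(\cdot,X)<C\e\}.
\]
This is a variant of the uniform $\mathcal H$-convexity considered in \cite{FL}. The construction below is modelled on \cite[Proposition 3.3]{FL}.

\begin{theorem}\label{stein}
Let $X$ be a real analytic, tangentially $1$-complete semiholomorphic foliation of type $(n,d)$. Every $K_c$ has a uniform Stein basis in $\Til X$ if and only if $\iota(X)\ge1$.
\end{theorem}
\begin{proof}
Let $\iota(X)\ge1$. By Proposition \ref{index} there is an admissible $1$-gauge $p$ over $X_{c+1}$. Choose finitely many boxes $D_j\Subset X_{c+1}$ and smooth functions $0\le\chi_j\le1$ supported in them, such that the interiors of the sets $\{\chi_j=1\}$ cover $K_c$. For small $\kappa>0$ the gauges $p_j=(1-\kappa\chi_j)p$ are admissible. Near the closure of a fixed thin complexification $\Til D_j=D_j\times\{|\theta|<r\}$, put
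\[
\rho_j=\max_{|\xi|=1}\big(\xi\cdot\theta/\e-p_j(z,t,\xi)\big)+A|\theta|^2 .
\]
Since $\xi\cdot\theta$ is pluriharmonic, $\rho_j$ is strongly plurisubharmonic for a large $A$ independent of $\e$.

Extend $\phi$ smoothly and add a large multiple of ${\rm dist}(\cdot,X)^2$. This gives a strongly plurisubharmonic function $\Til\phi$ near the closure of a neighbourhood $V\Subset\Til X$ of $K_c$. We take $V$ so small that each point of $\overline V$ lies in some $\Til D_k$ with $\chi_k(z,t)=1$. Define the open set
\[
W_\e=\big\{x\in V:\Til\phi(x)<c+\e,\ \ \rho_j(x)<0\text{ whenever }x\in\overline{\Til D_j}\big\}.
\]
These sets satisfy the two inclusions and shrink to $K_c$. In particular $W_\e\Subset V$ for small $\e$.

At $x\in\overline W_\e$, the number $\max_\xi\xi\cdot\theta/(\e p(z,t,\xi))$ is independent of the chart up to $O(\e)$. It is at most $1-\kappa$ in a chart where $\chi_k=1$. If $x\in{\rm b}\Til D_j$, then $\chi_j=0$ there, and hence $\rho_j(x)<0$ for small $\e$. So, near each boundary point, $W_\e$ is defined by the maximum of finitely many continuous strongly plurisubharmonic functions. A relatively compact open set with this property is holomorphically convex \cite{Na}. As it carries $\Til\phi$, it is Stein.

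Conversely, let $K_c$ have a uniform Stein basis. Let $f$ be a disc in $X_c$ with centre $(z_0,t_0)$, and let $f_\xi$ be a lift. Denote by $|\cdot|_\zeta$ the norm on $\R^d$ dual to $\eta\mapsto\|f_\eta(\zeta)\|$. By trigonometric approximation there is a polynomial $h:\C\to\C^d$ with
\[
|{\rm Im}\,h(\zeta)|_\zeta\le1,\qquad\xi\cdot{\rm Im}\,h(\zeta)\ge\tfrac12\|f_\xi(\zeta)\|\qquad(|\zeta|=1).
\]
With $\Psi$ as in Lemma \ref{thick}, put $f^s(\zeta)=\Psi(\zeta,z_0,t_0+sh(\zeta))$. For small $s\ge0$ the distances of $f^s(\zeta)$ from $X$ and from $K_c$ coincide. Up to $O(s^2)$ they are comparable to $s|{\rm Im}\,h(\zeta)|_\zeta$, with constants depending only on $c$.

Hence there is $C'$, independent of $f$, such that for small $\e$ the boundaries of the discs $f^s$, $0\le s\le\e/C'$, lie in $W_\e$. The disc $f^0$ lies in $W_\e$ too, so by the continuity principle all these discs do. Taking $s=\e/C'$, $\zeta=0$ and $\e\to0$, we find $|{\rm Im}\,h(0)|_0\le C''$, with $C''$ independent of $f$ and $\xi$. By the mean value property,
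\[
M_1(f_\xi)\le2\,\xi\cdot{\rm Im}\,h(0)\le2C''\|f_\xi(0)\| .
\]
This is $(D_1)$, and Proposition \ref{index} ends the proof.
\end{proof}

\section{The real analytic case}
The sheaf of real analytic CR functions is $\mathcal O_{\Til X}|_X$. By Theorem \ref{stein} it is acyclic on every $K_c$ when $\iota(X)\ge1$. In contrast with Theorem \ref{main}, the converse fails.

\begin{theorem}\label{counter}
For every $\a>0$ there are $d$ and a real analytic, tangentially $1$-complete foliation $X$ of type $(1,d)$ such that
\begin{itemize}
\item[i)] $X$ is the zero set of a nonnegative $C^2$ plurisubharmonic function on a Stein complexification; every $K_c$ is a Stein compact, and $H^q(K_c,\mathcal O_{\Til X})=0$ for $q\ge1$;
\item[ii)] $\iota(X)<\a$; hence $H^1(X,\CR_w)\ne0$ for every weight of order at least $\a$.
\end{itemize}
\end{theorem}

The foliation will be a flat vector bundle close to the trivial one. On $\C^d$, $d\ge2$, with $\tau=t+i\theta$, consider the $C^2$ function and the vector fields
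\[
u_0=|\tau|^6-(|t|^2-|\theta|^2)_+^3,\qquad V_{jk}=t_k\frac\p{\p t_j}+\theta_k\frac\p{\p\theta_j}.
\]
The function $u_0$ is smooth near $\R^d\setminus\{0\}$ and comparable to $|\theta|^2$ on the unit sphere. The fields $V_{jk}$ are tangent to $\R^d$.

\begin{lemma}\label{model}
The function $u_0$ is strongly plurisubharmonic on $\C^d\setminus\{0\}$. If $|\cdot|_*$ is the norm dual to its Levi form, then
\begin{equation}\label{key}
\sum_{j,k}\big(V_{jk}^2u_0-|\db V_{jk}u_0|_*^2\big)\ge-C_0u_0,
\end{equation}
with $C_0\ge0$ independent of $d$.
\end{lemma}
\begin{proof}
Let $|\tau|=1$, $s=\sum\tau_j^2$ and $q={\rm Re}\,s=|t|^2-|\theta|^2$. Write $\eta=a\tau+\eta'$ with $\eta'$ hermitian orthogonal to $\tau$. Then
\[
\tfrac13\Lev u_0(\eta)=3|a|^2+|\eta'|^2-2q_+\Big|\sum\tau_j\eta_j\Big|^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\Big|\sum\tau_j\eta_j\Big|^2\le\big(|as|+\sqrt{1-|s|^2}\,|\eta'|\big)^2\le\big(1-\tfrac23q^2\big)\big(3|a|^2+|\eta'|^2\big).
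\]
Since $2q_+(1-\frac23q^2)\le2\sqrt2/3<1$, the Levi form is positive definite.

The left side of \eqref{key} is the trace of a quadratic form on real $d\times d$ matrices, so it is invariant under $O(d)$. We may thus assume $\tau\in\C^2\times\{0\}$. Write $u_0=f(P,Q)$ with $P=|t|^2$ and $Q=|\theta|^2$, so that $V_{jk}u_0=2f_Pt_jt_k+2f_Q\theta_j\theta_k$. At $\tau$ the Levi matrix is block diagonal, and it equals $(f_P+f_Q)/2$ times the identity on $\C^{d-2}$.

The terms with $j,k\le2$ give the left side of \eqref{key} for $d=2$. This is continuous, homogeneous of degree $6$ and $O(|\theta|^2)$ on the sphere, hence at least $-C_0u_0$. The terms with $j,k\ge3$ vanish. For each $j\ge3$, the four terms $(j,k)$, $(k,j)$ with $k\le2$ add up to
\[
2(Pf_P+Qf_Q)-4\,\frac{Pf_P^2+Qf_Q^2}{f_P+f_Q}=\frac{2(f_Q-f_P)(Pf_P-Qf_Q)}{f_P+f_Q}.
\]
On the unit sphere $f_P=3-3q_+^2$ and $f_Q=3+3q_+^2$. So the last expression equals $6q_+^3(1-q)\ge0$.
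\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $\lambda=C_0+3$ and fix $d$ so large that $\mu:=\a(d-1-\a)-1>4\lambda$.

\emph{Step 1: the bundle.} Let $\Sigma$ be a compact Riemann surface of genus $d^2$, with an area form $\omega$ of mass $1$. Define $\Delta$ by $i\p\db v=(\Delta v)\omega$. Choose $d^2$ closed real $1$-forms with disjoint supports and independent cohomology classes. The cup product vanishes on the span of these classes. So this span has a basis of real harmonic forms $\beta_{jk}$, $1\le j,k\le d$, whose $(1,0)$-parts are orthonormal for the product $i\int\varphi\wedge\bar\varphi'$.

The matrix $\beta=(\beta_{jk})$ can be written $\beta_0+dh$, with $d\beta_0=0$ and $\beta_0\wedge\beta_0=0$. Thus $d-\e\beta_0$ is a flat connection on $\Sigma\times\R^d$. Its gauge transform by $e^{\e h}$ has the form
\[
d-\e\beta-\e^2\beta'+O(\e^3).
\]
Call this flat bundle $N$. Flat frames make $N_\C=\Sigma\times\C^d$ a holomorphic vector bundle.

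Write $\beta=b\,dz+\bar b\,d\bar z$, where $b$ is holomorphic, and $\beta'=b'dz+\bar b'd\bar z$. For a complex matrix $c$ put $V_c=\sum c_{jk}V_{jk}$. The derivative $\p/\p z$ in a flat frame is
\[
Z=\p_z+\e V_b+\e^2V_{b'}+O(\e^3).
\]
Hence, for $u=u_0(\tau)+\e^2u_2(z,\tau)$,
\begin{equation}\label{expand}
\bar ZZu=\e^2\big(V_{\bar b}V_bu_0+V_{\p b'/\p\bar z}\,u_0+\p_z\p_{\bar z}u_2\big)+O(\e^3).
\end{equation}
Integrated over $\Sigma$ against $i\,dz\wedge d\bar z$, the first term in the bracket gives $\sum V_{jk}^2u_0$. The second gives $0$ by Stokes' theorem. As in homogenization theory, we shall choose $u_2$ so as to replace coefficients by their means.

\emph{Step 2: an almost plurisubharmonic function.} At each point of $\Sigma$ use a coordinate in which $\omega=i\,dz\wedge d\bar z$ at that point, and put
\[
H=V_{\bar b}V_bu_0+V_{\p b'/\p\bar z}\,u_0-|\db_\tau V_bu_0|_*^2 .
\]
This is a real continuous function on $\Sigma\times(\C^d\setminus\{0\})$, homogeneous of degree $6$. Near $\theta=0$ it is smooth and $O(|\theta|^2)$. By Lemma \ref{model}, $\int_\Sigma H\omega\ge-C_0u_0$. Choose a smooth homogeneous $H_1$, equal to $H$ near $\theta=0$, with $|H-H_1|\le u_0$. Solve
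\[
\Delta u_2=\int_\Sigma H_1\omega-H_1
\]
by the Green operator of $\Sigma$, with $\tau$ as a parameter. Then $u_2$ is smooth for $\tau\ne0$, homogeneous of degree $6$, and $O(u_0)$. So $u=(1+O(\e^2))u_0$.

We compute the Levi matrix of $u$ at a point with $|\tau|=1$, in the flat frame which is the standard one over that point. Its fibre block is $\Lev u_0+O(\e^2)$, which is positive definite. Its mixed entries are
\[
\db_\tau Zu=\e\db_\tau V_bu_0+O(\e^2|\theta|).
\]
Its last entry is \eqref{expand}, with error $O(\e^3|\theta|^2)$. The factors $|\theta|$ arise because the $V_{jk}$ preserve vanishing to second order on $\R^d$. The Schur complement of the fibre block is therefore
\[
\e^2(H+\Delta u_2)+O(\e^3u_0)\ge-\big(C_0+2+O(\e)\big)\e^2u_0 .
\]
For small $\e$ we conclude that
\begin{equation}\label{almost}
i\p\db u\ge-\lambda\e^2u\,\omega\qquad\text{on }N_\C .
\end{equation}

\emph{Step 3: proof of i).} The first Dirichlet eigenvalue $\lambda_1$ of $-\Delta$ on the complement of a closed coordinate disc depends continuously on the radius, and tends to $0$ with it. So for small $\e$ there is such a complement $S$ with $\lambda_1(S)=2\lambda\e^2$. Let $v>0$ be an eigenfunction. Put $X=N|_S$, foliated by flat sections, and $\Til X=N_\C|_S$. The latter is Stein, so $X$ is tangentially $1$-complete.

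The function $\rho=u^2/v$ vanishes exactly on $X$. By \eqref{almost} and the convexity of $(u,v)\mapsto u^2/v$,
\[
i\p\db\rho\ge\frac{2u}v\,i\p\db u-\frac{u^2}{v^2}\,i\p\db v\ge0 .
\]
With $\Til\phi$ and $V$ as in the previous section, the sets $V\cap\{\Til\phi<c+\delta,\ \rho<\delta\}$, for small $\delta>0$, form a Stein basis of $K_c$. Cartan's Theorem B gives the vanishing.

\emph{Step 4: proof of ii).} The dual of $N$ has a connection of the same kind, with $-{}^t\beta$ in place of $\beta$. On $\R^d$ we have $\sum V_{jk}^2=|\xi|^2\sum\p_{\xi_j}^2+\sum\xi_j\p_{\xi_j}$, and this operator multiplies $|\xi|^{-\a}$ by $-\a(d-1-\a)$. Use \eqref{expand} for $s=|\xi|^{-\a}+\e^2s_2$, choosing $s_2$ by the Green operator as above. For small $\e$ we obtain a positive function $s$, homogeneous of degree $-\a$, with $\Delta s\le-\mu\e^2s$ along nonzero flat sections.

Suppose that $(P_\a)$ holds. Let $S'\Subset S$ be a smooth domain, with first eigenfunction $v'>0$. Let $p$ be an admissible $\a$-gauge, restricted to the leaf $t=0$ and defined near $\overline{S'}$. The function $g=\sqrt{ps}$ is homogeneous of degree $0$. By concavity of the geometric mean, $\Delta g\le-\frac12\mu\e^2g$ along flat sections.

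The ratio $v'/g$ attains its maximum $M>0$ over an interior point of $S'$. At that point $\Delta v'\le M\Delta g\le-\frac12\mu\e^2v'$, so $\lambda_1(S')\ge\frac12\mu\e^2$. Letting $S'$ exhaust $S$ gives $4\lambda\ge\mu$, contrary to the choice of $d$. Thus $(P_\a)$ fails, and ii) follows from Proposition \ref{index} and Theorem \ref{main}.
\end{proof}

\end{document}
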